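\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem*{mthm}{Main Theorem}
\newtheorem*{hp}{The h-principle}
\DeclareMathOperator{\Dil}{Dil}
\DeclareMathOperator{\Hopf}{Hopf}
\DeclareMathOperator{\Dist}{Dist}
\DeclareMathOperator{\Sq}{Sq}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\numberwithin{equation}{section}

\title{A short proof of Guth's theorem on contraction of areas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Guth proved that homotopically non-trivial maps from $S^m$ to $S^{m-1}$ can have arbitrarily small $k$-dilation exactly when $k>(m+1)/2$. We give short, elementary proofs of both directions. The lower bound comes from a parity count and the area formula. The maps come from shearing a suspension of the Hopf map along a generic plane.
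\end{abstract}

\maketitle

\section{Introduction}

The $k$-dilation $\Dil_k(F)$ of a $C^1$ map $F$ is the largest factor by which $F$ can multiply the volume of a $k$-dimensional surface. A map between unit spheres with small $1$-dilation is null-homotopic. For larger $k$, a map with small $k$-dilation is free to stretch enormously in $k-1$ directions, and one can ask whether it still has to be null-homotopic. For maps from $S^m$ to $S^{m-1}$, Guth \cite{G} found the complete answer.

\begin{mthm}[Guth]
Let $m\ge 3$.
\begin{enumerate}
\item If $k\le (m+1)/2$, there is a constant $c(m)>0$ such that $\Dil_k(F)\ge c(m)$ for all homotopically non-trivial $C^1$ maps $F:S^m\to S^{m-1}$.
\item If $k>(m+1)/2$, there are homotopically non-trivial smooth maps $S^m\to S^{m-1}$ with arbitrarily small $k$-dilation.
\end{enumerate}
\end{mthm}

The purpose of this paper is to give a simpler proof. The second part is a special case of the following result, also from \cite{G}, which our construction gives with no extra work.

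\begin{hp}[Guth]
If $m>n$ and $k>(m+1)/2$, then every map $F_0:S^m\to S^n$ is homotopic to smooth maps with arbitrarily small $k$-dilation.
\end{hp}

Here is some background. Part (1) for $m=3$ follows from Gromov's bound on the Hopf invariant \cite{GCC}. For $k=2$, Tsui and Wang \cite{TW} proved it with the constant $1$. Goldstein, Haj{\l}asz and Pankka \cite{GHP} gave an elementary proof of a related statement about the rank of the derivative when $m=4$. For part (2), a short rescaling argument in \cite[Section 3]{G} covers the range $k>2m/3$. Kumanduri \cite{Ku} adapted the h-principle to extension problems, using the embedding lemma of \cite{G} as an input.

To our knowledge, the only previous proof of either part in full is the original one. Its lower bound uses Steenrod squares, the Federer--Fleming deformation at all dyadic scales, and a new isoperimetric inequality for perpendicular cycles. Its construction uses a quantitative h-principle for immersions and a quantitative general position theorem. Both halves use a form of the Lov\'asz local lemma. We need none of these tools, and we use no result from \cite{G}. From homotopy theory we take only the three classical facts listed in Section \ref{background}.

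\subsection{On the proof of the lower bound}

As a warmup, think of a non-trivial map $f:\R^3\cup\{\infty\}\to\R^2\cup\{\infty\}$. Two generic fibers of $f$ are linked, so one of them passes over the other in any given direction. By the area formula, this can only happen for a set of pairs of fibers with measure $\lesssim \Dil_2(f)^2$. Hence $\Dil_2(f)\gtrsim 1$.

For $m\ge4$ the fibers are not linked, but we prove a substitute. Take generic points $y_1,\dots,y_m\in\R^{m-1}$. Then there are two points in the domain whose difference has coordinates with \emph{mean zero and median zero}, and whose images are two weighted averages of the $y_j$. The positive coordinates give the weights of the first average, and the negative coordinates give the weights of the second. Since the median is zero, each average involves at most $\lfloor m/2\rfloor$ of the $y_j$. So the two images lie in two independent random simplices, each of codimension at least $k=\lfloor (m+1)/2\rfloor$. By the area formula, this has probability $\lesssim\Dil_k(f)^2$.

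Studying $F\times F$ together with the symmetry that swaps the factors is the starting point of \cite{G}. Expressing Hopf invariants through pairs of points is an older idea; see Koschorke and Sanderson \cite{KS} and Crabb and Ranicki \cite{CR}. Our pairs of simplices are those of the van Kampen--Flores theorem. Adding one equation in order to force both simplices to be small is the constraint method of Gromov \cite[2.9c]{GSE} and of Blagojevi\'c, Frick and Ziegler \cite{BFZ}. The new step is to combine these ideas with a random choice of the vertices.

\subsection{On the proof of the h-principle}

We keep the overall plan of \cite{G}, which goes back to Zel'dovich's thick tubes. Let $Q$ be the $(n-k)$-skeleton of a grid in the target. Away from $Q$, the target can be squeezed into a $(k-1)$-dimensional set, so only the fibers near $Q$ matter. If these fibers are short, then the map fits into a thin slab, and the slab can be rolled up inside a small ball.

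The hard step in \cite{G} is to shorten the fibers with uniform geometric control. We do this with a formula. Take $n=m-1$, and view a suspension of the Hopf map as a family of small Hopf maps $\R^3\cup\{\infty\}\to\R^2\cup\{\infty\}$, one for each plane in $\R^n$ parallel to a fixed plane $E$. When $k>(m+1)/2$ and $E$ is generic, each of these planes meets $Q$ at most once. So we can center each Hopf map at that point. The fiber over a point of $Q$ is then a small circle next to the point. Uniform bounds come for free, because the picture near $Q$ repeats periodically. The centering is a shear by a continuous function, a device known as Klee's trick \cite{Kl}.

\subsection{Outline of the paper}

Section \ref{background} lists the background. Sections \ref{pairs} and \ref{lower} prove part (1). Sections \ref{short} and \ref{hprin} prove the h-principle, and with it part (2). The two halves are independent. Section \ref{further} records two more consequences of the method.

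\section{Background on $k$-dilation and homotopy groups} \label{background}

The $k$-dilation of $F$ equals $\sup_x|\Lambda^k dF_x|$, and $|\Lambda^k dF_x|$ is the product of the $k$ largest singular values of $dF_x$. So $\Dil_k$ is submultiplicative under composition, is continuous in the $C^1$ topology, vanishes when $dF$ has rank $<k$ everywhere, and satisfies
\begin{equation}\label{mono}
\Dil_l(F)^{1/l}\le \Dil_k(F)^{1/k}\qquad\text{for } k\le l .
\end{equation}

We write $B^n(R)$ for the open ball of radius $R$ around $0\in\R^n$. We identify $\R^n\cup\{\infty\}$ with $S^n$ by stereographic projection, and call a map \emph{based} if it sends $\infty$ to $\infty$. The iterated suspensions of a based map $h$ are the maps $(\xi,z)\mapsto(h(\xi),z)$. We use the following facts.

\begin{enumerate}
\item[(T1)] The Hopf invariant is an isomorphism $\pi_3(S^2)\to\Z$. Let $h:\R^3\cup\{\infty\}\to\R^2\cup\{\infty\}$ be smooth and based, with distinct regular values $p,p'\in\R^2$. Then $\pm\Hopf(h)$ is the linking number of the two fibers, that is, the degree of the Gauss map
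$$h^{-1}(p)\times h^{-1}(p')\to S^2,\qquad (\xi,\xi')\mapsto (\xi-\xi')/|\xi-\xi'|.$$
See \cite[Section 17]{BT}.
\item[(T2)] For $m\ge4$, $\pi_m(S^{m-1})=\Z_2$, and the non-zero element is an iterated suspension of a map $S^3\to S^2$ with Hopf invariant $1$. See \cite[Corollaries 4.24 and 4J.4]{H}.
\item[(T3)] The suspension $\pi_i(S^j)\to\pi_{i+1}(S^{j+1})$ is onto for $i\le 2j-1$. See \cite[Corollary 4.24]{H}.
\end{enumerate}

\section{Pairs of points and the Hopf invariant} \label{pairs}

In this section and the next, $n=m-1$.

\subsection{A parity count}

A \emph{test} is a pair of continuous maps $y:S^{m-1}\to\R^n$ and $\omega:S^{m-1}\to\R^2$ such that $\omega(-u)=-\omega(u)$, and such that $y(u)\ne y(-u)$ whenever $\omega(u)=0$. Given a test and a based map $f:\R^m\cup\{\infty\}\to\R^n\cup\{\infty\}$, we look for distinct points $x,x'\in\R^m$ with
\begin{equation}\label{system}
f(x)=y(u),\qquad f(x')=y(-u),\qquad \omega(u)=0,\qquad\text{where } u=\frac{x-x'}{|x-x'|}.
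\end{equation}
These are $2m$ equations in $2m$ unknowns. Swapping $x$ and $x'$ takes solutions to solutions, so we count unordered pairs.

\begin{prop}\label{parity}
If $m\ge4$ and $f$ is homotopically non-trivial, then \eqref{system} has a solution for every test.
\end{prop}

\begin{proof}
We count the solutions in one example, and then deform the example to the given map and test.

\emph{Step 1: the example.} Let $h:\R^3\cup\{\infty\}\to\R^2\cup\{\infty\}$ be a smooth based map with Hopf invariant $1$. Choose $p\neq0$ so that $p$ and $-p$ are regular values. After rotating $\R^3$, we can assume that $e_3$ is a regular value of the Gauss map $\gamma:h^{-1}(p)\times h^{-1}(-p)\to S^2$. By (T1), $\gamma^{-1}(e_3)$ has an odd number of points.

Write $x=(\xi,z)$ and $x'=(\xi',z')$ in $\R^3\times\R^{m-3}$, and write $u=(u_1,u_2,u_3,\zeta)$. Define
$$f_0(\xi,z)=(h(\xi),z),\qquad y_0(u)=(u_3\,p,\,-\zeta),\qquad \omega_0(u)=(u_1,u_2).$$
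This is a test, because $y_0$ is odd and $(y_0,\omega_0)$ never vanishes. The system \eqref{system} reads
$$h(\xi)=u_3p,\quad h(\xi')=-u_3p,\quad z=-\zeta,\quad z'=\zeta,\quad u_1=u_2=0.$$
Since $z-z'=|x-x'|\,\zeta$, a solution has $\zeta=z=z'=0$, and so $u=\pm e_3$. Order the pair so that $u=e_3$. The remaining equations say that $(\xi,\xi')\in\gamma^{-1}(e_3)$. So the number of unordered solutions is odd.

These solutions are non-degenerate. To check this, let $(\dot x,\dot x')$ solve the linearized system at one of them. Then $\dot z=-\dot\zeta$, $\dot z'=\dot\zeta$ and $\dot z-\dot z'=|x-x'|\,\dot\zeta$, so all three vanish. Also $\dot u_1=\dot u_2=0$, and $\dot u_3=0$ because $|u|=1$. Hence $(\dot\xi,\dot\xi')$ is tangent to $h^{-1}(p)\times h^{-1}(-p)$ and is killed by $d\gamma$. So it is zero.

\emph{Step 2: the deformation.} By (T2), there is a based homotopy $f_s$ from $f_0$ to $f_1=f$. There is also a path of tests $(y_s,\omega_s)$ from $(y_0,\omega_0)$ to the given test. Indeed, a test amounts to an arbitrary even map $y(u)+y(-u)$, together with an odd map
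$$u\mapsto\big(y(u)-y(-u),\,\omega(u)\big)\in\R^{m+1}\setminus\{0\}.$$
We interpolate the even maps linearly. The odd maps are nowhere zero sections of a vector bundle of rank $m+1$ over $\mathbb{RP}^{m-1}$. Since $\mathbb{RP}^{m-1}\times[0,1]$ has dimension $m$, a generic homotopy between two such sections is nowhere zero.

Let $Z$ be the set of $(x,x',s)$ that solve \eqref{system} for $(f_s,y_s,\omega_s)$. We claim that $Z$ is compact. The values $y_s(u)$ are bounded and $f_s$ is based, so $x$ and $x'$ are bounded on $Z$. Any sequence in $Z$ therefore has a subsequence along which $x,x',u,s$ converge, and the limit satisfies the three equations. If $x=x'$ in the limit, then $y_s(u)=y_s(-u)$ and $\omega_s(u)=0$, which a test does not allow. This proves the claim.

\emph{Step 3: counting endpoints.} Let $\Omega$ be the open set of $(x,x',s)$ where $x\ne x'$ and $f_s(x),f_s(x')\neq\infty$. The map
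$$\Phi(x,x',s)=\big(f_s(x)-y_s(u),\ f_s(x')-y_s(-u),\ \omega_s(u)\big)$$
from $\Omega$ to $\R^{2m}$ intertwines the swap of $x,x'$ with the linear involution $(v,v',w)\mapsto(v',v,-w)$. So $\Phi$ is a section of a vector bundle of rank $2m$ over the $(2m+1)$-manifold $\Omega/\Z_2$, with compact zero set. We may assume that it is independent of $s$ near $s=0$, where it is smooth and transverse to zero by Step 1.

Suppose that there is no solution at $s=1$. Perturb $\Phi$ on a small compact neighborhood of its zero set, keeping it fixed near $s=0$, so that it becomes smooth near its zeros and transverse to zero. The new zero set is a compact $1$-manifold whose boundary is the set of unordered solutions from Step 1. This set has odd size, a contradiction.
\end{proof}

\subsection{Mean and median}

The median of $\theta\in\R^m$ is its middle coordinate in order of size, or the average of the two middle coordinates if $m$ is even. It is a continuous odd function of $\theta$. Call $\theta$ \emph{balanced} if its mean and median are zero and $\sum_j|\theta_j|=2$. Write $\theta_j^\pm=\max(\pm\theta_j,0)$. A balanced vector has $\sum\theta_j^+=\sum\theta_j^-=1$.

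\begin{cor}\label{balanced}
Let $m\ge3$, and let $f:\R^m\cup\{\infty\}\to\R^n\cup\{\infty\}$ be smooth, based and homotopically non-trivial. For almost every $(y_1,\dots,y_m)\in(\R^n)^m$, there are $x\in\R^m$, $t>0$ and a balanced $\theta$ such that
\begin{equation}\label{bary}
f(x+t\theta)=\sum_j\theta_j^+y_j,\qquad f(x)=\sum_j\theta_j^-y_j .
\end{equation}
\end{cor}

\begin{proof}
If $m=3$, take $\theta=(1,0,-1)$. Almost always $y_1$ and $y_3$ are distinct regular values. By (T1), the Gauss map of their fibers has non-zero degree, so it takes the value $\theta/|\theta|$.

Let $m\ge4$. Almost always the $y_j$ are affinely independent. For $u\in S^{m-1}$, put $\theta=2u/\sum|u_j|$ and
$$y(u)=\sum_j\theta_j^+y_j,\qquad \omega(u)=(\text{mean of }\theta,\ \text{median of }\theta).$$
If $\omega(u)=0$, then $\sum\theta_j=0$, so $y(u)-y(-u)=\sum\theta_jy_j\ne0$. Thus $(y,\omega)$ is a test, and Proposition \ref{parity} gives the two points.
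\end{proof}

\section{The lower bound for $k$-dilation} \label{lower}

In this section, $A\lesssim B$ means $A\le C(m)B$.

\begin{prop}\label{estimate}
Let $m\ge3$, $n=m-1$ and $k=\lfloor (m+1)/2\rfloor$. If $F:S^m\to S^n$ is $C^1$ and homotopically non-trivial, then
$$\sum_{\substack{k\le b,b'\le n\\ b+b'\ge m+1}}\Dil_b(F)\Dil_{b'}(F)\gtrsim 1 .$$
\end{prop}

\begin{proof}
Call the sum $\Delta$. By approximation we can assume that $F$ is smooth. Precompose $F$ with a fixed smooth degree $1$ map $\R^m\cup\{\infty\}\to S^m$ that is constant outside $B^m(1)$, and rotate the target. We get a smooth non-trivial map $f:\R^m\cup\{\infty\}\to\R^n\cup\{\infty\}$ that equals $\infty$ outside $B^m(1)$. Wherever $|f|<1$, we have $|\Lambda^b df|\lesssim\Dil_b(F)$ in the Euclidean metrics.

We will show that the tuples $(y_1,\dots,y_m)$ of points of $B^n(1)$ for which \eqref{bary} has a solution form a set of measure $\lesssim\Delta$. By Corollary \ref{balanced}, this proves the proposition. There are $m!$ ways to order the coordinates of $\theta$, and all are handled alike. So we consider only solutions with $\theta_1\ge\dots\ge\theta_m$.

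Let $l=\lfloor m/2\rfloor=n-k+1$. Since the median is zero, the first $l$ coordinates of $\theta$ are $\geq 0$ and the last $l$ are $\leq 0$. So $\theta$ lies in the affine plane $A$ defined by
$$\theta_1+\dots+\theta_l=1,\qquad \theta_{m-l+1}+\dots+\theta_m=-1,\qquad \theta_{\lfloor (m+1)/2\rfloor}+\theta_{\lceil (m+1)/2\rceil}=0 .$$
These three equations are independent, so $\dim A=m-3$. Both sides of each equation in \eqref{bary} lie in $B^n(1)$. So $(x,t,\theta)$ lies in the set $D\subset\R^m\times(0,\infty)\times A$ where $\theta$ is balanced and non-increasing, $|f(x)|<1$ and $|f(x+t\theta)|<1$. On $D$ we have $|x|,|x+t\theta|<1$ and $|\theta|\ge 2/\sqrt m$. Thus $D$ is a set of diameter $\lesssim1$ in an affine space of dimension $2m-2=2n$.

Keep the variables $y_1$ and $y_m$, and replace the others by
$$z_j=y_j-y_1\quad(1<j\le l),\qquad z_j=y_j-y_m\quad(m-l<j<m),$$
together with $z_{l+1}=y_{l+1}$ if $m$ is odd. This change of variables preserves volume, and $|z_j|\le2$. Equation \eqref{bary} becomes $(y_1,y_m)=\Xi_z(x,t,\theta)$, where
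$$\Xi_z(x,t,\theta)=\Big(f(x+t\theta)-\sum_{1<j\le l}\theta_jz_j,\ \ f(x)+\sum_{m-l<j<m}\theta_jz_j\Big)\in\R^{2n}.$$

Fix $z$. The Jacobian of $\Xi_z$ is the wedge product of the differentials of its $2n$ components. Each differential is a sum of two $1$-forms, one coming from $f$ and one from the sum over $j$. Expand the product. A typical term contains $b$ forms coming from $f(x+t\theta)$ and $b'$ forms coming from $f(x)$. The other forms are bounded, so this term has size $\lesssim\Dil_b(F)\Dil_{b'}(F)$ on $D$.

The $n-b$ forms coming from the first sum lie in the span of $d\theta_2,\dots,d\theta_l$. So the term vanishes unless $n-b\le l-1$, that is, unless $b\ge k$. In the same way it vanishes unless $b'\ge k$. Finally, all $2n-b-b'$ forms coming from the two sums are pulled back from $A$. So the term vanishes unless $2n-b-b'\le m-3$, that is, unless $b+b'\ge m+1$.

Therefore $|\det d\Xi_z|\lesssim\Delta$ on $D$. By the area formula, $\Xi_z(D)$ has measure $\lesssim\Delta$. Integrating over $z$ finishes the proof.
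\end{proof}

\begin{proof}[Proof of part (1) of the Main Theorem]
By \eqref{mono}, it is enough to treat $k=\lfloor(m+1)/2\rfloor$. We may assume that $\Dil_k(F)\le1$. Then \eqref{mono} gives $\Dil_b(F)\le\Dil_k(F)$ for all $b\ge k$, and Proposition \ref{estimate} gives $\Dil_k(F)^2\gtrsim1$.
\end{proof}

\section{Maps with short fibers over a skeleton} \label{short}

We turn to the h-principle. Fix $F_0:S^m\to S^n$ with $m>n$, and an integer $k>(m+1)/2$. We can assume that $k\le n$, since otherwise all maps have $k$-dilation zero. Put
$$r=m-n,\qquad q=r+1,\qquad d=n-k .$$
For the Main Theorem, $r=1$ and $q=2$. The hypothesis $2k\ge m+2$ is equivalent to
\begin{equation}\label{dim}
(2d+1)+q\le n .
\end{equation}
Our maps will depend on a large integer $L$. From now on, the constants in $\lesssim$ may depend on anything that is chosen independently of $L$.

Let $Q\subset\R^n$ be the set of points with at least $k$ integer coordinates. This is the $d$-skeleton of the unit grid. Let $V_\epsilon$ be the open set of points with at least $k$ coordinates at distance less than $\epsilon$ from $\Z$.

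\subsection{A generic plane}

\begin{lemma}\label{plane}
There are a $q$-dimensional subspace $E\subset\R^n$ and a constant $M\ge1$ with the following properties. The orthogonal projection $\Pi:\R^n\to E^\perp$ is injective on $Q$. If $p,p'\in Q$ and $|p-p'|<1$, then $|p-p'|\le M|\Pi(p-p')|$.
\end{lemma}

\begin{proof}
For $p,p'\in Q$, the vector $p-p'$ has at most $2d$ non-integer coordinates. So it lies in the span of a coordinate $2d$-plane and an integer vector. There are countably many such spans, each of dimension at most $2d+1$. By \eqref{dim}, almost every $E$ meets all of them only at $0$. If $|p-p'|<1$, then $p-p'$ lies in one of the finitely many coordinate $2d$-planes, and $\Pi$ is injective on each of these.
\end{proof}

Next we define the ``height above $Q$ in the direction of $E$'' for points near $Q$. The formula is a local version of McShane's Lipschitz extension \cite{Mc}.

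\begin{lemma}\label{height}
There are $\rho\in(0,1/8)$ and a map $\psi$ from the $\rho$-neighborhood $N$ of $Q$ to $E$ such that $|\psi(w)|\lesssim\Dist(w,Q)$, and such that for $w,w'\in N$ with $|w-w'|\le1/8$:
\begin{enumerate}
\item[(a)] $|\psi(w)-\psi(w')|\lesssim|w-w'|$;
\item[(b)] if $w-w'\in E$, then $\psi(w)-\psi(w')=w-w'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\rho=1/(56M)$ and an orthonormal basis $\nu_1,\dots,\nu_q$ of $E$. The function $g_j(v)=v\cdot\nu_j-2M|\Pi v|$ is $3M$-Lipschitz. Define $\psi=\sum\psi_j\nu_j$ by
$$\psi_j(w)=\max\{g_j(w-p):\ p\in Q,\ |w-p|\le 1/4\}.$$
Let $p_0$ be a point of $Q$ closest to $w$, and let $\delta=|w-p_0|<\rho$. For each $p$ in the maximum, Lemma \ref{plane} gives $g_j(p_0-p)\le-|p-p_0|$. Hence
$$g_j(w-p)\le 3M\delta-|p-p_0|,\qquad\text{while}\qquad g_j(w-p_0)\ge-3M\delta .$$
So $|\psi_j(w)|\le3M\delta$, and every maximizer $p$ has $|w-p|\le 7M\delta\le1/8$.

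If $|w-w'|\le1/8$, it follows that $\psi_j(w)$ and $\psi_j(w')$ can be computed as maxima over the same set, namely the points of $Q$ within $1/4$ of both $w$ and $w'$. Now (a) holds because $g_j$ is Lipschitz, and (b) holds because $g_j(v+y)=g_j(v)+y\cdot\nu_j$ for $y\in E$.
\end{proof}

We put $a(w)=w-\psi(w)$. Then $\Pi a(w)=\Pi w$, and $a(w)=a(w')$ in the situation of (b).

\subsection{A periodic family of short fibers}

Write $\R^m=\R^n\times\R^r=E^\perp\oplus(E\times\R^r)$. The last summand has dimension $2q-1$. By (T3), $F_0$ is homotopic to a suspension
$$f_0(z+\xi)=z+h(\xi),\qquad z\in E^\perp,\ \xi\in E\times\R^r,$$
of a map $h:(E\times\R^r)\cup\{\infty\}\to E\cup\{\infty\}$. We can take $h$ to be smooth, to equal $\infty$ for $|\xi|\ge\rho/4$, and to have $0$ as a regular value. Then $Y=h^{-1}(0)$ is a closed $r$-manifold. For a small closed ball $D\subset E$ around $0$, there is a diffeomorphism
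$$T:D\times Y\to h^{-1}(D)\qquad\text{with}\qquad h(T(y,\sigma))=y .$$

Fix $\epsilon\in(0,1/8)$ so small that every $v\in V:=V_{4\epsilon}$ has $\Dist(v,Q)<\rho/4$, $|\psi(v)|<\rho/4$ and $\psi(v)\in\operatorname{int}D$. Define
$$e:V\times Y\to\R^m,\qquad e(v,\sigma)=a(v)+T(\psi(v),\sigma).$$
The set $e(\{v\}\times Y)$ is the fiber that we would like to have over $v$. It lies within distance $\rho/2$ of $v$.

\begin{lemma}\label{tube}
The map $e$ is a homeomorphism onto an open set $U\subset\R^n\times B^r(1)$. The map $G:U\to V$ given by $G(e(v,\sigma))=v$ is locally Lipschitz with constant $\lesssim1$.
\end{lemma}

\begin{proof}
Write $T(\psi(v),\sigma)=(y,t)$, so that $e(v,\sigma)=(w,t)$ with $w=a(v)+y$. Then $w-v=y-\psi(v)$ lies in $E$ and has length at most $\rho/2$. So $w\in N$, and (b) gives $\psi(w)=y$ and $a(w)=a(v)$. Therefore
$$v=a(w)+h(\psi(w),t).$$
Thus $(w,t)$ determines $v$, and then also $\sigma$. So $e$ is injective, and it is an open embedding by invariance of domain. The displayed formula is a formula for $G$. The Lipschitz bound follows from (a), since $dh$ is bounded on the compact set $h^{-1}(D)$.
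\end{proof}

\subsection{Realizing the short fibers}

Nothing so far depends on $L$. Now let $K=[-L,L]^n$.

\begin{prop}\label{realize}
There is a continuous based map $f:\R^m\cup\{\infty\}\to\R^n\cup\{\infty\}$, homotopic to $F_0$, such that:
\begin{enumerate}
\item[(i)] $f^{-1}(K)\subset B^n(C_0L)\times B^r(1)$, where $C_0$ does not depend on $L$;
\item[(ii)] $f^{-1}(v)=e(\{v\}\times Y)$ for all $v\in V_{2\epsilon}\cap K$.
\end{enumerate}
\end{prop}

\begin{proof}
We first obtain (ii) on $V_\delta\cap K$, for a tiny $\delta$ over which we have no control. Then we enlarge $V_\delta$.

\emph{Step 1: a graph.} We claim that for some $\delta\in(0,\epsilon)$, the projection $\Pi$ is injective on the compact set $\Gamma=a(\overline{V_\delta}\cap K)$. If not, there are $v_i,v_i'\in K$ approaching $Q$ with $\Pi v_i=\Pi v_i'$ and $a(v_i)\ne a(v_i')$. Along a subsequence they converge to points $p,p'\in Q$ with $\Pi p=\Pi p'$. By Lemma \ref{plane}, $p=p'$. So for large $i$, $v_i-v_i'$ is a short vector in $E$, and (b) gives $a(v_i)=a(v_i')$. This contradiction proves the claim.

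Thus $\Gamma$ is the graph of a continuous map $\phi:\Pi(\Gamma)\to E$. By Tietze's theorem, we extend it to a continuous map $\phi:E^\perp\to E$ with $|\phi|\lesssim L$.

\emph{Step 2: the shear.} For $z\in E^\perp$ and $\xi\in E\times\R^r$, define
$$f_1(z+\xi)=z+\phi(z)+h\big(\xi-\phi(z)\big).$$
Scaling $\phi$ down to zero gives a based homotopy from $f_1$ to $f_0$. If $f_1(z+\xi)\in K$, then $|z|\lesssim L$ and $|\xi-\phi(z)|<\rho/4$. So $f_1$ satisfies (i).

Let $v\in V_\delta\cap K$. A point $z+\xi$ can map to $v$ only if $z=\Pi v$, and then $z+\phi(z)=a(v)$. It does map to $v$ exactly when $h(\xi-\phi(z))=\psi(v)$, that is, when $z+\xi=a(v)+T(\psi(v),\sigma)$ for some $\sigma\in Y$. So
\begin{equation}\label{tiny}
f_1^{-1}(v)=e(\{v\}\times Y)\qquad\text{for } v\in V_\delta\cap K .
\end{equation}

\emph{Step 3: enlarging the neighborhood.} Let $\chi:\R^n\to[0,1]$ be a smooth function that equals $1$ on $V_{2\epsilon}$ and $0$ outside $V_{3\epsilon}$. Let $S_s$ be the flow of the vector field
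$$-\chi(w)\,(\sin2\pi w_1,\dots,\sin2\pi w_n).$$
For $s\ge0$, the flow moves each coordinate toward the nearest integer without reaching or crossing it. So $S_s$ maps each cube of the grid onto itself, and in particular $S_s(K)=K$. It also keeps $V_{2\epsilon}$ inside $V_{2\epsilon}$, where $\chi=1$. Hence $S_s(V_{2\epsilon})\subset V_\delta$ once $s$ is large.

We copy the flow to the domain. Put $\hat S_s(e(v,\sigma))=e(S_sv,\sigma)$ on $U$, and let $\hat S_s$ be the identity elsewhere. The points that move lie in $e(\overline{V_{3\epsilon}}\times Y)\subset U$. This set is closed in $\R^m$, because $|e(v,\sigma)-v|$ is bounded. So $\hat S_s$ is an isotopy of $\R^m$. It moves points a distance $\lesssim1$ and preserves $\R^n\times B^r(1)$.

Fix a large $s$ and define
$$f=S_s^{-1}\circ f_1\circ\hat S_s .$$
This map is homotopic to $f_1$. It satisfies (i), since $f^{-1}(K)=\hat S_s^{-1}(f_1^{-1}(K))$. If $v\in V_{2\epsilon}\cap K$, then $S_sv\in V_\delta\cap K$, and \eqref{tiny} gives
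$$f^{-1}(v)=\hat S_s^{-1}\big(e(\{S_sv\}\times Y)\big)=e(\{v\}\times Y).\qedhere$$
\end{proof}

We know nothing about the regularity of $f$ in general. But by (ii), it agrees with the fixed Lipschitz map $G$ wherever it takes values in $V_{2\epsilon}\cap K$.

\section{Proof of the h-principle} \label{hprin}

\subsection{Squeezing the target}

Let $*$ be the base point of the unit sphere $S^n$. We squeeze the target one coordinate at a time; a similar map appears in \cite[Section 5]{GHP}.

\begin{prop}\label{slab}
For each integer $L\ge5$, there is a smooth map $F_L:\R^m\cup\{\infty\}\to S^n$, homotopic to $F_0$, that equals $*$ outside a compact subset of $B^n(C_0L)\times B^r(1)$ and has $\Dil_k(F_L)\lesssim L^{-k}$ for the Euclidean metric on $\R^m$.
\end{prop}

\begin{proof}
Fix a smooth non-decreasing function $\lambda:\R\to\R$ with $\lambda(0)=0$ and $\lambda(t+1)=\lambda(t)+1$, such that $\lambda'(t)=0$ when $\Dist(t,\Z)\ge\epsilon$. Fix a smooth degree $1$ map $\kappa:\R^n\cup\{\infty\}\to S^n$ that equals $*$ outside $[-1/2,1/2]^n$. Define
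$$\Psi(w)=\kappa\big(\lambda(w_1)/L,\dots,\lambda(w_n)/L\big).$$
Then $\Psi$ has degree $1$, it equals $*$ outside $K'=[-L+2,L-2]^n$, and $|d\Psi|\lesssim1/L$. Outside $V_\epsilon$, fewer than $k$ of the numbers $\lambda'(w_j)$ are non-zero, so $d\Psi$ has rank $<k$.

Let $f$ be the map from Proposition \ref{realize}. We would like to use $\Psi\circ f$, but we have to smooth it. The set $W=f^{-1}(K)$ is compact. Choose $\tau>0$ so that $f(B(x,\tau))$ has diameter less than $\epsilon$ for every $x\in W$. On $W$, let $\tilde f$ be the convolution of $f$ with a smooth probability density supported in $B^m(\tau/2)$. Then $\tilde f(x)$ is within $\epsilon$ of every point of $f(B(x,\tau))$. Set $F_L=\Psi\circ\tilde f$ on $W$, and $F_L=*$ elsewhere.

Near $\partial W$, the segment from $f(x)$ to $\tilde f(x)$ misses $K'$. So $F_L$ is smooth and is homotopic to $\Psi\circ f$, and hence to $F_0$. The statement about its support follows from (i).

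Suppose that $dF_L$ has rank at least $k$ at $x$. Then $\tilde f(x)\in V_\epsilon\cap K'$, so $f(B(x,\tau))\subset V_{2\epsilon}\cap K$. By (ii), $f=G$ on $B(x,\tau)$. Lemma \ref{tube} gives $|d\tilde f|\lesssim1$ at $x$, and so $|dF_L|\lesssim1/L$ at $x$. At all other points, $\Lambda^kdF_L=0$.
\end{proof}

\subsection{Rolling up the domain}

A wide slab fits inside the unit sphere if it is thin enough.

\begin{lemma}\label{roll}
For each $R\ge1$, there are $\eta>0$ and an orientation-preserving smooth embedding $J:B^n(R)\times B^r(\eta)\to S^m$ such that $|dJ(v)|\ge c(m)|v|$ for all tangent vectors $v$.
\end{lemma}

\begin{proof}
The torus $\R^n/\Z^n$ embeds in $\R^{n+1}$ with a collar. So we can fix an orientation-preserving smooth embedding $\iota$ of $(\R^n/\Z^n)\times\overline{B^r(2)}$ into $S^m$. Choose a linear map $\ell:\R^n\to\R^r$ of norm at most $1/R$ that is injective on $\Z^n$. For $\eta\le1$, put
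$$J(w,t)=\iota\big(w\bmod\Z^n,\ t+\ell(w)\big).$$
The bound on $dJ$ holds because $\iota$ is fixed and $\ell$ has norm at most $1$. If $J(w,t)=J(w',t')$, then $w-w'$ is an integer vector of length less than $2R$ with $|\ell(w-w')|<2\eta$. There are finitely many integer vectors of that length. So for small $\eta$ we get $w=w'$, and then $t=t'$.
\end{proof}

\begin{proof}[Proof of the h-principle]
Let $R$ be large, and take $\eta$ and $J$ from Lemma \ref{roll}. Choose $L\ge5$ so that $\mu=C_0L/R$ is at least $1/\eta$. The map $x\mapsto F_L(\mu x)$ equals $*$ outside a compact subset of $B^n(R)\times B^r(\eta)$, and its $k$-dilation is $\lesssim\mu^kL^{-k}\lesssim R^{-k}$. Define $F:S^m\to S^n$ by $F(J(x))=F_L(\mu x)$ on the image of $J$, and by $F=*$ elsewhere. Then $F$ is smooth. It is homotopic to $F_0$, because $J$ is an orientation-preserving embedding of an open cell. Finally, $\Dil_k(F)\lesssim R^{-k}$, with a constant that depends on neither $R$ nor $L$.
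\end{proof}

By (T1) and (T2), $\pi_m(S^{m-1})\ne0$ for $m\ge3$. Applying the h-principle to a non-zero class proves part (2), and completes the proof of the Main Theorem.

\section{Two more consequences of the method} \label{further}

\subsection{The rank of the derivative}

\begin{cor}
If $m\ge4$ is even, then every $C^1$ map $F:S^m\to S^{m-1}$ whose derivative has rank at most $m/2$ everywhere is null-homotopic.
\end{cor}

\begin{proof}
If $b+b'\ge m+1$, then $b$ or $b'$ exceeds $m/2$. So the sum in Proposition \ref{estimate} is zero.
\end{proof}

The case $m=4$ is proved in \cite{G} and \cite{GHP}. The case $m\ge6$ is stated as Conjecture 1 in \cite{GHP}. We note that it can also be read off from the bounds on directed volumes in \cite[Section 6]{G}.

\subsection{Classes detected by Steenrod squares}

Guth proves the lower bound more generally for maps $F:S^m\to S^n$, $m>n$, such that $\Sq^{r+1}$ is non-zero on $H^n(B^{m+1}\cup_FS^n;\Z_2)$, where $r=m-n$. Our proof covers this case too. The hypothesis forces $r+1\le n$, so by (T3), $F$ is homotopic to an iterated suspension of a map $h:S^{2r+1}\to S^{r+1}$. Steenrod squares commute with suspension, and $\Sq^{r+1}$ is the cup square in degree $r+1$. So $h$ has odd Hopf invariant, and its regular fibers have odd linking number. Only the following changes are needed.

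In Proposition \ref{parity}, let $\omega$ take values in $\R^{2r}$. There are still $2m$ equations, and the bundle in Step 2 has rank $m+r>m$. In Step 1, write $u=(u_1,\dots,u_{2r+1},\zeta)$, use $e_{2r+1}$ in place of $e_3$, and take $y_0(u)=(u_{2r+1}p,-\zeta)$ and $\omega_0(u)=(u_1,\dots,u_{2r})$.

In Corollary \ref{balanced} and Proposition \ref{estimate}, use $m'=2n-m+2$ points $y_j$, and note that $3\le m'\le n+1$. The $2r$ components of $\omega$ are the mean and median of $\theta_1,\dots,\theta_{m'}$, together with $\theta_{m'+1},\dots,\theta_m$. Then $l=\lfloor m'/2\rfloor$ still equals $n-k+1$, and $\dim A=m'-3$, so $D$ still lies in a space of dimension $2n$. The same expansion of the Jacobian gives the inequality of Proposition \ref{estimate}, and hence $\Dil_k(F)\ge c(m)$ for all $k\le(m+1)/2$.

\end{document}
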